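\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The transport metric of a finite Markov chain]
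{The transport metric of a finite Markov chain:\\
a short proof without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maas associated with a finite reversible Markov chain a metric $\cW$ on
probability densities, determined its finiteness, topology and Riemannian
structure, and showed that it turns the heat flow into the gradient flow of the
entropy. We give a short, self-contained proof of these results for the whole
class of weight functions he considered. The proof rests on three one-line
estimates for the dual norm of a Dirichlet form. It also shows that the concavity
hypothesis in the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO98} discovered that diffusion in $\R^n$ is
steepest descent for the entropy, provided that distances between densities are
measured by quadratic optimal transport. A counterpart for finite Markov chains
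was found independently by Maas \cite{Ma11}, Mielke \cite{Mi11}, and Chow, Huang,
Li and Zhou \cite{CHLZ12}. In this setting the Wasserstein distance has to give
way to a new metric $\cW$.

Once $\cW$ is understood, the gradient flow equation is a brief computation. The
work lies at the boundary of the probability simplex, where the metric
degenerates. One has to decide which boundary points can be reached, whether
$\cW$ is continuous there, and whether a curve can save cost by visiting the
boundary. The purpose of this note is to answer these questions by direct
arguments, and so to obtain a simpler proof of both main theorems of \cite{Ma11}.

\subsection*{Notation}

Throughout, $K$ is an irreducible Markov kernel on a finite set $\cX$. Its
invariant probability measure $\pi$ is strictly positive and is assumed to
satisfy $\pi(x)K(x,y)=\pi(y)K(y,x)$. We write
\[
 \ip{\phi,\psi}:=\sum_{x\in\cX}\phi(x)\psi(x)\pi(x),\qquad
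 \cP(\cX):=\{\rho:\cX\to[0,\infty)\ :\ \ip{\rho,\one}=1\},
\]
and $\cP_*(\cX)$ for the strictly positive elements of $\cP(\cX)$. All densities
are bounded by
\[
 M:=1/\min_{x}\pi(x).
\]
Weak convergence in $\cP(\cX)$ is Euclidean convergence, and $\rho_n\to\rho$
always refers to it. By a \emph{curve} we mean a piecewise $C^1$ map
$\gamma:[0,1]\to\cP(\cX)$.

\subsection*{The discrete transport metric}

Fix $\theta:[0,\infty)^2\to[0,\infty)$ subject to the standing assumptions of
\cite{Ma11}:
\begin{itemize}
\item[(A1)] $\theta$ is continuous;
\item[(A2)] $\theta$ is $C^1$ on $(0,\infty)^2$;
\item[(A3)] $\theta$ is symmetric;
\item[(A4)] $\theta>0$ on $(0,\infty)^2$;
\item[(A5)] $\theta(0,\cdot)=0$;
\item[(A6)] $\theta$ is non-decreasing in each variable;
\item[(A7)] for each $T>0$ there is a constant $D_T>0$ with
 $\theta(2s,2t)\le D_T\,\theta(s,t)$ on $[0,T]^2$.
\end{itemize}
The logarithmic mean $\int_0^1s^{1-p}t^p\dd p$ and the powers $(st)^\alpha$,
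$\alpha>0$, have these properties. For $\rho\in\cP(\cX)$ put
$\rho(x,y):=\theta(\rho(x),\rho(y))$ and
\begin{align*}
 B(\rho)\psi(x)&:=\sum_{y}\big(\psi(x)-\psi(y)\big)K(x,y)\rho(x,y),\\
 \cE_\rho(\phi,\psi)&:=\frac12\sum_{x,y}\big(\phi(x)-\phi(y)\big)
   \big(\psi(x)-\psi(y)\big)K(x,y)\rho(x,y)\pi(x).
\end{align*}
We abbreviate $\cE_\rho(\psi):=\cE_\rho(\psi,\psi)$. The following definition is
modelled on the Benamou--Brenier formula \cite{BB00}.

\begin{definition*}[\cite{Ma11}]
For $\rho_0,\rho_1\in\cP(\cX)$, the quantity $\cW(\rho_0,\rho_1)^2$ is the
infimum of $\int_0^1\cE_{\gamma_t}(\psi_t)\dd t$ over all curves $\gamma$ from
$\rho_0$ to $\rho_1$ and all measurable $\psi:[0,1]\to\R^\cX$ such that
$\dot\gamma_t=B(\gamma_t)\psi_t$ for a.e.\ $t$.
\end{definition*}

Join two distinct points $x,y$ by an edge if $K(x,y)\rho(x,y)>0$. We call the
connected components of this graph the \emph{$\rho$-components}, and write
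$x\sim_\rho y$ if $x$ and $y$ lie in the same one. By (A3)--(A5) the components
depend only on $\supp\rho$, and each point outside $\supp\rho$ is a component by
itself. Finally, let
\[
 C_\theta:=\int_0^1\frac{\dd r}{\sqrt{\theta(1-r,1+r)}},\qquad
 \cP_\sigma(\cX):=\{\rho\in\cP(\cX):\cW(\rho,\sigma)<\infty\}.
\]

\begin{theorem}\label{thm:main}
Assume \emph{(A1)--(A7)}.
\begin{enumerate}
\item $\cW$ is a metric on $\cP(\cX)$, with the value $+\infty$ allowed.
\item If $C_\theta<\infty$, then $\cW$ is finite. If $C_\theta=\infty$, then
 $\cW(\rho_0,\rho_1)<\infty$ if and only if
 \begin{equation}\label{eq:mass}
  \sum_{y\sim_{\rho_0}x}\rho_0(y)\pi(y)=\sum_{y\sim_{\rho_1}x}\rho_1(y)\pi(y)
  \qquad\text{for all }x\in\cX.
 \end{equation}
\item On each set $\cP_\sigma(\cX)$, the topology of $\cW$ is that of weak
 convergence.
\item If $C_\theta<\infty$, then $(\cP_*(\cX),\cW)$ is a Riemannian manifold.
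 If $C_\theta=\infty$, then each $(\cP_\sigma(\cX),\cW)$ is a complete
 Riemannian manifold.
\end{enumerate}
\end{theorem}

\begin{remark*}[Riemannian metric]
Part (4) means that $\cW$ is the Riemannian distance of the metric tensor
\begin{equation}\label{eq:tensor}
 g_\rho\big(B(\rho)\phi,B(\rho)\psi\big)=\cE_\rho(\phi,\psi).
\end{equation}
This is the tensor of \cite{Ma11}, where the tangent vector $B(\rho)\psi$ is
represented by the discrete gradient of a normalised potential $\psi$. It is of
class $C^1$, and it is smooth if $\theta$ is smooth on $(0,\infty)^2$.
\end{remark*}

\begin{remark*}[Concavity]
Theorem \ref{thm:main} is \cite[Theorem 1.1]{Ma11}, except that the first half of
(4) is proved there only for concave $\theta$. The functions $(st)^\alpha$ with
$\frac12<\alpha<2$ have $C_\theta<\infty$ and are not concave.
\end{remark*}

\subsection*{The gradient flow of the entropy}

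Let $\cH(\rho):=\ip{\rho\log\rho,\one}$ be the entropy relative to $\pi$. The
second result is \cite[Theorem 1.2]{Ma11}.

\begin{theorem}\label{thm:flow}
Suppose that $\theta$ is the logarithmic mean, and let $\rho_t=e^{t(K-I)}\rho$
with $\rho\in\cP(\cX)$. For every $t>0$ we have $\rho_t\in\cP_*(\cX)$ and
\[
 \dot\rho_t=-\grad\cH(\rho_t)
\]
in the Riemannian manifold $(\cP_*(\cX),\cW)$.
\end{theorem}

\subsection*{Relation to earlier proofs}

The proof in \cite{Ma11} solves the variational problem on a two-point space and
transfers the solution to $\cX$ by two comparison lemmas. This involves passing
from potentials to general vector fields, projecting back, and extending $\cW$ to
measures of arbitrary mass. Curves are kept off the boundary by convexity of the
action. Erbar and Maas \cite{EM12,EM14} develop the theory further for concave
$\theta$, quoting the basic properties of $\cW$ from \cite{Ma11}. Gangbo, Li and
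Mou \cite[Section 3]{GLM19}, who work with concave homogeneous $\theta$, reprove
finiteness by emptying vertices one after another.

Our proof needs no auxiliary chain, no vector fields and no convexity of the
action. It has three steps.
\begin{itemize}
\item A single inequality for the density at one vertex shows that $\cW$
 separates points. It also settles the case $C_\theta=\infty$.
\item For $C_\theta<\infty$ we translate a convergent sequence and its limit by
 the same vector, chosen so that the limit loses one zero. Induction gives
 continuity of $\cW$, and finiteness follows because the simplex is connected.
\item Curves are moved off the boundary by dominated convergence, with the
 majorant supplied by (A7).
\end{itemize}

Several ingredients are borrowed. From \cite{Ma11} we take the operator
$B(\rho)$, the manifolds $S_\sigma$ below, the perturbation $(1-\eps)\rho+\eps$,
and transport along one edge parametrised by means of $\int\theta^{-1/2}$. The
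computation in Section \ref{sec:flow} is the usual one \cite{Ma11,Mi11}. Viewing
the speed of a curve as a dual Sobolev norm belongs to Otto's calculus \cite{O01},
and the dual description of the discrete metric is central to Mielke's approach
\cite{Mi11,Mi13}. Comparison of such norms is used by Peyre \cite{Pe18} in the
continuum, and by Robertson, Wan and Cloninger \cite{RWC24} to linearise $\cW$
in $\cP_*(\cX)$. In the language of electrical networks it is Rayleigh's
monotonicity law \cite{DS84}. The cost of removing mass from one point also
appears in the work of Slep\v{c}ev and Warren \cite{SW22} on non-local distances.
No result of these papers is used in our proofs.

\subsection*{Structure of the paper}

Section \ref{sec:norm} introduces the dual norm. Theorem \ref{thm:main} is proved
in Section \ref{sec:metric}, and Theorem \ref{thm:flow} in Section \ref{sec:flow}.

\section{Analysis of the dual norm}\label{sec:norm}

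\subsection*{Reformulation of the metric}

Reversibility gives $\ip{\phi,B(\rho)\psi}=\cE_\rho(\phi,\psi)$. Thus $B(\rho)$
is self-adjoint and non-negative, and its kernel consists of the functions that
are constant on every $\rho$-component. Its range is the orthogonal complement
\[
 V_\rho:=\{v\in\R^\cX:\ \ip{v,\one_C}=0\text{ for every $\rho$-component }C\},
\]
and $B(\rho)$ is invertible on $V_\rho$. For $v\in\R^\cX$ and for a curve
$\gamma$ define
\begin{equation}\label{eq:norm}
 |v|_\rho^2:=\sup_{\phi\in\R^\cX}\big\{2\ip{v,\phi}-\cE_\rho(\phi)\big\},
 \qquad
 \cA(\gamma):=\int_0^1|\dot\gamma_t|_{\gamma_t}^2\dd t.
\end{equation}
Being a supremum of continuous functions, $|v|_\rho^2$ is Borel in $(\rho,v)$. We
call $\cA(\gamma)$ the \emph{action} of $\gamma$.

\begin{lemma}[Dual formula]\label{lem:dual}
We have $|B(\rho)\psi|_\rho^2=\cE_\rho(\psi)$, and $|v|_\rho=\infty$ for
$v\notin V_\rho$. Moreover,
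\[
 \cW(\rho_0,\rho_1)^2=\inf\{\cA(\gamma):\gamma\text{ is a curve from $\rho_0$
 to $\rho_1$}\}.
\]
\end{lemma}

\begin{proof}
For $v=B(\rho)\psi$, the expression maximised in \eqref{eq:norm} equals
$\cE_\rho(\psi)-\cE_\rho(\psi-\phi)$. For $v\notin V_\rho$, it is unbounded on the
multiples of some $\one_C$. This proves the first two claims, and shows that an
admissible pair $(\gamma,\psi)$ has cost $\cA(\gamma)$. Conversely, if
$\cA(\gamma)<\infty$, then $\dot\gamma_t\in V_{\gamma_t}$ for a.e.\ $t$. For these
$t$ the limit $\psi_t:=\lim_{n}(B(\gamma_t)+\frac1nI)^{-1}\dot\gamma_t$ exists
and solves $B(\gamma_t)\psi_t=\dot\gamma_t$. It is measurable in $t$.
\end{proof}

All our bounds on $\cW$ come from the next lemma.

\begin{lemma}[Three estimates]\label{lem:three}
Let $\rho,\eta\in\cP(\cX)$ and $v\in\R^\cX$.
\begin{enumerate}
\item[(i)] For $x\in\cX$ and $\eps>0$ we have
 $\displaystyle\frac{v(x)^2}{\theta(\rho(x),M)+\eps}\le M|v|_\rho^2$.
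\item[(ii)] Let $e_{ab}:=\one_b-\frac{\pi(b)}{\pi(a)}\one_a$ with $a\ne b$. If
 $K(b,a)\rho(a,b)>0$, then
 $\displaystyle|e_{ab}|_\rho^2\le\frac1{K(b,a)\rho(a,b)}$.
\item[(iii)] If $c>0$ and $\eta(x,y)\ge c\,\rho(x,y)$ for all $x,y$, then
 $|v|_\eta^2\le c^{-1}|v|_\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m:=\theta(\rho(x),M)+\eps$. By (A6),
$\cE_\rho(\one_x)=\pi(x)\sum_{y\ne x}K(x,y)\rho(x,y)\le\pi(x)m$. The choice
$\phi=m^{-1}v(x)\one_x$ in \eqref{eq:norm} gives $|v|_\rho^2\ge\pi(x)v(x)^2/m$.

(ii) Put $r:=\phi(b)-\phi(a)$ and keep only the edge $\{a,b\}$ in $\cE_\rho$.
Then
\[
 2\ip{e_{ab},\phi}-\cE_\rho(\phi)\le\pi(b)\big(2r-K(b,a)\rho(a,b)r^2\big)
 \le\frac{\pi(b)}{K(b,a)\rho(a,b)}.
\]

(iii) Use $\cE_\eta\ge c\,\cE_\rho$ in \eqref{eq:norm} and replace $\phi$ by
$\phi/c$.
\end{proof}

\subsection*{The manifolds $S_\sigma$}

For $\sigma\in\cP(\cX)$ let
\[
 S_\sigma:=\{\rho\in\sigma+V_\sigma:\ \rho>0\text{ on }\supp\sigma\}.
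\]
This is an open convex subset of an affine space. Elements of $V_\sigma$ have mean
zero and vanish outside $\supp\sigma$. Hence each $\rho\in S_\sigma$ is a
probability density with $\supp\rho=\supp\sigma$, and $V_\rho=V_\sigma$.
Irreducibility gives $S_\one=\cP_*(\cX)$.

On $S_\sigma$, each function $\rho\mapsto\rho(x,y)$ is either $C^1$ or identically
zero. Therefore
\[
 g_\rho(v,w):=\ip{v,B(\rho)^{-1}w},\qquad v,w\in V_\sigma,
\]
is a $C^1$ Riemannian metric on $S_\sigma$. It satisfies \eqref{eq:tensor}, so
$g_\rho(v,v)=|v|_\rho^2$. As for any continuous Riemannian metric on a connected
manifold, the associated distance $d_\sigma$ is finite and induces the manifold
topology, which here is the Euclidean one. Furthermore,
\begin{equation}\label{eq:riem}
 d_\sigma(\rho_0,\rho_1)^2=\inf\{\cA(\gamma):\gamma\text{ is a curve in
 $S_\sigma$ from $\rho_0$ to $\rho_1$}\}.
\end{equation}
Indeed, ``$\le$'' is the Cauchy--Schwarz inequality. For ``$\ge$'', note that a
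curve of length $L$ has speed at most $L+\eps$ in the new time variable
$(L+\eps)^{-1}\int_0^t(|\dot\gamma_s|_{\gamma_s}+\eps)\dd s$, and remains
piecewise $C^1$. By Lemma \ref{lem:dual} it follows that
\begin{equation}\label{eq:Wd}
 \cW\le d_\sigma\qquad\text{on }S_\sigma.
\end{equation}

\section{The metric on the simplex}\label{sec:metric}

\subsection*{Basic properties}

We begin with the lower bound on which the first step rests.

\begin{lemma}[Lower bound at a vertex]\label{lem:lower}
For $\rho_0,\rho_1\in\cP(\cX)$ and $x\in\cX$,
\[
 \bigg|\int_{\rho_0(x)}^{\rho_1(x)}\frac{\dd u}{\sqrt{\theta(u,M)}}\bigg|
 \le\sqrt M\;\cW(\rho_0,\rho_1).
\]
In particular,
\begin{equation}\label{eq:sup}
 \|\rho_0-\rho_1\|_\infty\le\sqrt{M\theta(M,M)}\;\cW(\rho_0,\rho_1).
\end{equation}
\end{lemma}

\begin{proof}
For a curve $\gamma$ from $\rho_0$ to $\rho_1$, Lemma \ref{lem:three}(i) gives
\[
 \bigg|\int_{\rho_0(x)}^{\rho_1(x)}\frac{\dd u}{\sqrt{\theta(u,M)+\eps}}\bigg|
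 =\bigg|\int_0^1\frac{\dot\gamma_t(x)\dd t}
                     {\sqrt{\theta(\gamma_t(x),M)+\eps}}\bigg|
 \le\sqrt{M\cA(\gamma)}.
\]
Let $\eps\downarrow0$ and take the infimum over $\gamma$. For \eqref{eq:sup}, use
$\theta(u,M)\le\theta(M,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Constant curves give $\cW(\rho,\rho)=0$, time reversal gives symmetry, and
\eqref{eq:sup} shows that $\cW$ separates points. Suppose that two consecutive
curves have actions $A_1$ and $A_2$. Running through them on $[0,\tau]$ and
$[\tau,1]$ produces a curve of action $A_1/\tau+A_2/(1-\tau)$. The infimum of this
over $\tau\in(0,1)$ is $(\sqrt{A_1}+\sqrt{A_2})^2$, which yields the triangle
inequality.
\end{proof}

\subsection*{Finiteness and topology}

The two cases of Theorem \ref{thm:main} are described by the following
propositions.

\begin{proposition}\label{prop:infinite}
Let $C_\theta=\infty$ and $\sigma\in\cP(\cX)$. Then $\cP_\sigma(\cX)=S_\sigma$,
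and on this set $\cW$ equals $d_\sigma$ and is complete.
\end{proposition}

\begin{proposition}\label{prop:finite}
Let $C_\theta<\infty$. Then $\cW(\rho_n,\rho)\to0$ whenever $\rho_n\to\rho$ in
$\cP(\cX)$, and $\cW$ is finite.
\end{proposition}

The constant $C_\theta$ enters only through the integrals
\[
 F_c(h):=\int_0^h\frac{\dd u}{\sqrt{\theta(u,c)}}.
\]

\begin{lemma}\label{lem:integral}
For all $c,h>0$ we have $F_c(h)<\infty$ if and only if $C_\theta<\infty$.
\end{lemma}

\begin{proof}
Only the behaviour near $u=0$ matters, so let $h=1$. The integral $F_c(1)$ is
non-increasing in $c$, and
$\theta(u,2c)\le\theta(2u,2c)\le D_{\max(1,c)}\,\theta(u,c)$ for $u\le1$. Its
finiteness is therefore independent of $c$. It remains to note that
$F_2(1)\le C_\theta\le F_1(1)$ by (A6).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
By Lemma \ref{lem:integral}, the integral in Lemma \ref{lem:lower} diverges at
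$0$. This has two consequences. Densities at finite distance have the same
support. And for every $R<\infty$ there is $\delta>0$ such that
\begin{equation}\label{eq:ball}
 \cW(\sigma,\rho)\le R\quad\Longrightarrow\quad
 \rho\ge\delta\ \text{ on }\supp\sigma.
\end{equation}

Let $\gamma$ be a curve of finite action with $\gamma_0\in S_\sigma$. Restricting
$\gamma$ to $[0,t]$ shows that $\cW(\gamma_0,\gamma_t)<\infty$, so
$\supp\gamma_t=\supp\sigma$ for every $t$. By Lemma \ref{lem:dual},
$\dot\gamma_t\in V_{\gamma_t}=V_\sigma$ for a.e.\ $t$. Integrating, we see that
$\gamma$ stays in $S_\sigma$. Thus $\cP_\sigma(\cX)\subseteq S_\sigma$, and
\eqref{eq:riem} gives $\cW=d_\sigma$ on $S_\sigma$. Since $d_\sigma$ is finite,
$\cP_\sigma(\cX)=S_\sigma$.

A Cauchy sequence is bounded, so by \eqref{eq:ball} it lies in a compact subset
of $S_\sigma$. It has a $d_\sigma$-convergent subsequence and hence converges.
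\end{proof}

For the other case we need the cost of moving mass along one edge. The point is
that the bound does not depend on the density $\eta$.

\begin{lemma}[Upper bound along an edge]\label{lem:edge}
Let $C_\theta<\infty$, let $a\ne b$ satisfy $K(b,a)>0$, and let $c,h>0$. If
$\eta\in\cP(\cX)$ and $(\eta+he_{ab})(a)\ge c$, then $\eta+he_{ab}\in\cP(\cX)$ and
\[
 \cW(\eta,\eta+he_{ab})\le F_c(h)/\sqrt{K(b,a)}.
\]
\end{lemma}

\begin{proof}
For $0\le s\le h$, the function $\eta+se_{ab}$ is a probability density which is
at least $c$ at $a$ and at least $s$ at $b$. Define $s:[0,1]\to[0,h]$ by
$F_c(s(t))=tF_c(h)$, as Lemma \ref{lem:integral} allows. Then $s$ is continuous
and $\dot s=F_c(h)\sqrt{\theta(s,c)}$ for $t>0$, so $s\in C^1([0,1])$. By Lemma
\ref{lem:three}(ii) and (A6), the curve $\gamma_t:=\eta+s(t)e_{ab}$ satisfies, for
$t>0$,
\[
 |\dot\gamma_t|_{\gamma_t}^2\le\frac{\dot s(t)^2}{K(b,a)\,\theta(s(t),c)}
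 =\frac{F_c(h)^2}{K(b,a)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We prove the first claim by induction on the number of zeros of $\rho$. If there
are none, then $\rho_n\in S_\one$ for large $n$, and \eqref{eq:Wd} applies.

Otherwise, irreducibility provides $a,b$ with $\rho(a)>0=\rho(b)$ and $K(b,a)>0$.
Put $c:=\rho(a)/2$ and $e:=e_{ab}$, and let $h>0$ be so small that
$(\rho+he)(a)>c$. Lemma \ref{lem:edge} applies to $\rho$, and to $\rho_n$ for
large $n$. Hence
\[
 \cW(\rho_n,\rho)\le\frac{2F_c(h)}{\sqrt{K(b,a)}}+\cW(\rho_n+he,\rho+he).
\]
The density $\rho+he$ has one zero fewer than $\rho$, so the last term tends to
$0$ by the induction hypothesis. Letting $n\to\infty$ and then $h\downarrow0$
completes the induction.

The sets $\cP_\sigma(\cX)$ partition $\cP(\cX)$, and by what we have just shown
they are relatively open. As $\cP(\cX)$ is connected, there is only one of them.
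\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
For $C_\theta<\infty$, combine Proposition \ref{prop:finite} with \eqref{eq:sup}.
For $C_\theta=\infty$, part (3) follows from Proposition \ref{prop:infinite}, and
for part (2) we have to check that \eqref{eq:mass} is equivalent to
$\rho_1\in S_{\rho_0}$. The sum $\sum_{y\sim_\rho x}\rho(y)\pi(y)$ is positive
exactly when $\rho(x)>0$. So each of the two conditions forces equal supports,
and hence equal components. Given this, both say that
$\rho_1-\rho_0\in V_{\rho_0}$.
\end{proof}

\subsection*{Riemannian structure}

It remains to show that a curve between positive densities gains nothing by
touching the boundary. The proof works for either value of $C_\theta$.

\begin{proposition}\label{prop:interior}
We have $\cW=d_\one$ on $\cP_*(\cX)$.
\end{proposition}

\begin{proof}
For $\rho\in\cP(\cX)$ and $0<\eps\le\frac12$, put
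$\rho^\eps:=(1-\eps)\rho+\eps\in\cP_*(\cX)$ and
\[
 q_\eps(\rho):=\max_{x,y\in\supp\rho}\frac{\rho(x,y)}{\rho^\eps(x,y)}.
\]
For fixed $\rho$, continuity of $\theta$ gives $q_\eps(\rho)\to1$ as
$\eps\downarrow0$. Since $\rho\le2\rho^\eps$, (A6) and (A7) give
$q_\eps(\rho)\le D_M$.

Let $\gamma$ be a curve of finite action with endpoints in $\cP_*(\cX)$. Then
$\gamma^\eps$ is a curve in $\cP_*(\cX)$ with velocity $(1-\eps)\dot\gamma$. By
\eqref{eq:riem} and Lemma \ref{lem:three}(iii),
\[
 d_\one(\gamma_0^\eps,\gamma_1^\eps)^2\le\cA(\gamma^\eps)
 \le\int_0^1q_\eps(\gamma_t)\,|\dot\gamma_t|_{\gamma_t}^2\dd t.
\]
As $\eps\downarrow0$, the left-hand side tends to $d_\one(\gamma_0,\gamma_1)^2$,
and the right-hand side tends to $\cA(\gamma)$ by dominated convergence. Hence
$d_\one\le\cW$. The opposite inequality is \eqref{eq:Wd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The two assertions are Propositions \ref{prop:interior} and \ref{prop:infinite}.
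\end{proof}

\section{Gradient flows of entropy functionals}\label{sec:flow}

We treat the generalised entropies of \cite[Section 4]{Ma11} at the same time.

\begin{proposition}\label{prop:grad}
Let $f\in C^1((0,\infty))$ satisfy $\theta(s,t)\big(f'(s)-f'(t)\big)=s-t$ for all
$s,t>0$, and let $\cF(\rho):=\ip{f(\rho),\one}$. Then
$\grad\cF(\rho)=(I-K)\rho$ for all $\rho\in\cP_*(\cX)$.
\end{proposition}

\begin{proof}
Every tangent vector at $\rho$ has the form $v=B(\rho)\psi$. By \eqref{eq:tensor},
the derivative of $\cF$ in this direction is
\[
 \ip{f'(\rho),v}=\cE_\rho\big(f'(\rho),\psi\big)
 =g_\rho\big(B(\rho)f'(\rho),v\big).
\]
Thus $\grad\cF(\rho)=B(\rho)f'(\rho)$. By the assumption on $f$, the value of this
function at $x$ is $\sum_y(\rho(x)-\rho(y))K(x,y)=(I-K)\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For $t>0$, the function $\rho_t=e^{-t}\sum_{n\ge0}t^nK^n\rho/n!$ has mean one
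because $\pi$ is invariant, and it is strictly positive because $K$ is
irreducible. The logarithmic mean satisfies $\theta(s,t)(\log s-\log t)=s-t$, so
Proposition \ref{prop:grad} applies with $f(s)=s\log s$. We conclude that
$\dot\rho_t=(K-I)\rho_t=-\grad\cH(\rho_t)$.
\end{proof}

\end{document}
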